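\documentclass[10pt,fleqn]{article}

\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Pure}{\mathcal{G}}
\newcommand{\curv}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\dS}{\mathring{S}}
\newcommand{\dY}{\mathring{Y}}
\newcommand{\dpi}{\mathring{\pi}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{\textbf{Congruence kernels and the punctures of finite covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
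\maketitle

\begin{abstract}
Let $\dS$ be the complement of a point $x$ in a smooth affine curve.
Kent proved that the congruence kernel of $\Mod(\dS)$ fixes each loop enclosing $x$ and one other puncture, and that it centralizes all braids.
We give a short proof by lifting an isotopy to a finite cover.
The proof uses neither the injectivity of the profinite point--pushing group in the procongruence mapping class group nor any theorem on centers or centralizers in profinite groups.
\end{abstract}

\section{Introduction}

Let $S$ be a smooth affine curve, that is, a closed Riemann surface $\Sigma$ minus a nonempty finite set.
Fix a point $x$ of $S$, and write $\dS = S - \{x\}$, $\pi = \pi_1(S,x)$, $\dpi = \pi_1(\dS)$, and $\Gamma = \Mod(\dS)$.
Mapping classes preserve orientation and may permute punctures.
Each characteristic subgroup $C$ of finite index in $\dpi$ determines a \textit{principal congruence subgroup}
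\[
\ker\big(\Gamma \to \Out(\dpi/C)\big),
\]
and the \textit{congruence subgroups} are the subgroups that contain a principal one.
Ivanov asked whether these exhaust the subgroups of finite index \cite{IvanovProblems}.
The answer is yes in genus zero \cite{DDH}, one \cite{Asada}, and two \cite{BoggiOpen}.
The obstruction in general is the \textit{congruence kernel}
\[
\KK = \ker\Big(\widehat{\Gamma} \to \Out\big(\widehat{\dpi}\big)\Big) = \bigcap_{\kappa} \overline{\kappa}.
\]
Here $\kappa$ runs over the congruence subgroups, a hat on a group denotes profinite completion, and a bar denotes closure in $\widehat{\Gamma}$.

Let $\Pure$ be the kernel of the action of $\Gamma$ on $\rmH_1(\dS;\FF_3)$, and let $\curv$ be the curve complex of $\dS$.
Boggi's profinite curve complex $\widehat{\curv}$ is the inverse limit of the quotients of $\curv$ by the finite index subgroups of $\Pure$, and the procongruence curve complex $\check{\curv}$ is the limit over the system $\calK$ of congruence subgroups contained in $\Pure$, see \cite{BoggiProfinite,Kent}.
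The group $\widehat{\Pure} = \overline{\Pure}$ acts continuously on $\widehat{\curv}$.
Subscripts denote stabilizers, so that $\widehat{\Pure}_\gamma$ is the stabilizer of the vertex of $\widehat{\curv}$ given by a loop $\gamma$.
A \textit{braid} is any element of the kernel of $\Gamma \to \Mod(\Sigma)$.

In Section \ref{Trapping} we give a new proof of the main theorem of \cite{Kent}.

\begin{theo}[Kent]
Write $\calP$ for the set of simple loops that are nonperipheral in $\dS$ and become peripheral in $S$.
Then
\[
\KK \subset \bigcap_{\gamma \in \calP} \widehat{\Pure}_\gamma \, ,
\]
and $\KK$ commutes with every braid.
\end{theo}

Kent's proof has two main ingredients.
One is a cofinal system of congruence subgroups, each a product of a group of point pushes and a curve stabilizer, which is constructed using an amalgam decomposition of $\dpi$.
The other is the theorem of Matsumoto \cite{Matsumoto} and Asada \cite{Asada} that $\widehat{\pi}$ injects into $\widehat{\Gamma}/\KK$.
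Asada's proof of the latter rests on the triviality of the center of $\widehat{\pi}$ \cite{Anderson,Nakamura} and on a computation of centralizers in free profinite groups \cite{HerfortRibes,Nakamura}.

We use neither ingredient.
A finite quotient of $\Gamma$ determines a finite cover of $S$, in such a way that pushing $x$ along a loop is trivial in the quotient exactly when the loop lifts to a loop.
Every element of a deep enough congruence subgroup has a lift that fixes the punctures of this cover and the points over $x$.
Isotope such an element in $S$ until it preserves the punctured disk bounded by $\gamma$.
Upstairs, each point over $x$ comes back to the punctured disk in which it started, and so its track can be closed up inside that disk.
Hence our element agrees in the finite quotient with one that fixes $\gamma$.

Defining levels by the homology of a finite cover goes back to Looijenga \cite{Looijenga}, and our Lemma \ref{lift} combines two standard observations, found for instance in Section 2 of \cite{BoggiGalois} and Lemma 3.2 of \cite{Wilton}.
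That $\KK$ commutes with point pushes is already contained in Asada's work.
Our proof of this part is a topological form of a step in Thurston's elementary argument, presented by McReynolds \cite{McReynolds}, where a group algebra plays the role of the fiber over $x$.
What we have not seen elsewhere is the use of the \textit{other} punctures of the cover to obtain the statement about stabilizers directly.

Kent's theorem comes with a second conclusion, which we recover in Section \ref{Limit}.

\begin{theo}[Kent]
If $S$ has genus $g$ and $n \geq 1$ punctures, with $3g-3+n \geq 2$, then $\check{\curv}$ is simply--connected.
\end{theo}

\noindent
Section \ref{Thoughts} explains why this inequality is needed, and compares our argument with a shortcut that is available if one quotes the theorems above.

\section{Point pushing and braids}

This section recalls classical material, see \cite{Birman} and Chapters 4 and 9 of \cite{FarbMargalit}.
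A homeomorphism $f$ of $S$ that fixes $x$ determines a class $[f]$ in $\Gamma$.
The point--pushing homomorphism $\tau \co \pi \to \Gamma$ is characterized as follows.
If $f_t$ is an isotopy of $S$ from $f$ to $f'$, where $f$ and $f'$ fix $x$, and $b$ is the loop $t \mapsto f_t(x)$, then
\begin{equation}\label{push}
[f] = \tau(b)\,[f'].
\end{equation}
Conjugating an isotopy by $f$ shows that, for all $b$ in $\pi$,
\begin{equation}\label{natural}
[f]\,\tau(b)\,[f]^{-1} = \tau(f_* b).
\end{equation}
Any other puncture of $\dS$ may be pushed in the same way.

By a \textit{cusp disk} we mean a closed disk $D \subset S$, punctured at a single puncture $p$ of $S$, with $x$ in its interior.
Every loop in $\calP$ bounds a cusp disk: it bounds a disk with at most one puncture in $S$, and it would be peripheral in $\dS$ if that disk were unpunctured or missed $x$.
Let $\Gamma_D \subset \Gamma_{\partial D}$ be the group of classes $[f]$ with $f(x)=x$ and $f(D) = D$.
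The positive half twist $\sigma_D$ in $D$ exchanges $x$ and $p$.
It commutes with $\Gamma_D$, since $[f]\,\sigma_D\,[f]^{-1} = \sigma_{f(D)}$.

\begin{lemma}\label{generators}
The group of braids is generated by the half twists $\sigma_D$ and the pushes of the punctures of $\dS$.
\end{lemma}

\begin{proof}
The transpositions $(x\ p)$ generate the symmetric group on the punctures, so it is enough to show that a braid fixing every puncture is a product of pushes.
We induct on the number of punctures, starting from the closed surface, where there is nothing to prove.
Once $x$ is filled in, the braid is by induction a product of pushes of the other punctures, along loops that we may take to miss $x$.
Dividing by the corresponding pushes in $\Gamma$ leaves a class $[f]$ with $f$ isotopic to the identity in $S$.
By \eqref{push}, this is a push of $x$.
\end{proof}

\section{Lifting congruence subgroups}

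\begin{lemma}\label{lift}
For every connected finite cover $\dY \to \dS$, there is a principal congruence subgroup $\kappa$ such that each element of $\kappa$ has a representative with a lift to $\dY$ that fixes every puncture of $\dY$.
\end{lemma}

\begin{proof}
Choose basepoints, and let $M = \pi_1(\dY) \subset \dpi$.
The kernel of $M \to \rmH_1(\dY;\FF_3)$ has finite index in the finitely generated group $\dpi$, and so it contains a characteristic subgroup $C$ of finite index in $\dpi$.
Let $\kappa = \ker\big(\Gamma \to \Out(\dpi/C)\big)$.

Represent an element of $\kappa$ by a homeomorphism $f$ that fixes the basepoint.
After dragging the basepoint around a suitable loop, we may assume that $f_*$ is the identity on $\dpi/C$.
Then $f_*$ preserves $M$ and is the identity on $M/C$.
So $f$ has a based lift to $\dY$, and this lift acts trivially on $\rmH_1(\dY;\FF_3)$, which is a quotient of $M/C$.

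The lift permutes the classes $e_1, \ldots, e_r$ of small positively oriented loops about the punctures of $\dY$ as it permutes the punctures.
The only linear relations among these classes are the multiples of $e_1 + \cdots + e_r = 0$.
As $1 \neq -1$ in $\FF_3$, the $e_i$ are distinct, and so every puncture is fixed.
\end{proof}

\section{Trapping the congruence kernel}\label{Trapping}

\begin{theorem}[Kent]\label{main}
For every $\gamma$ in $\calP$ and every congruence subgroup $\kappa$, we have $\KK \subset \overline{\kappa_\gamma}$.
In particular, $\KK \subset \widehat{\Pure}_\gamma$.
Moreover, $\KK$ commutes with every braid.
\end{theorem}

We prove this one finite quotient at a time.

\begin{proposition}\label{finite}
For every homomorphism $\rho$ from $\Gamma$ to a finite group, there is a principal congruence subgroup $\kappa$ such that
\begin{enumerate}
\item[\textup{(1)}] $\rho(\kappa) \subset \rho(\Gamma_D)$ for every cusp disk $D$, and
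\item[\textup{(2)}] $\rho(\kappa)$ centralizes $\rho(\tau(\pi))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q \co (Y,y) \to (S,x)$ be the finite cover corresponding to $N = \ker(\rho \circ \tau) \subset \pi$, and let $\kappa$ be given by Lemma \ref{lift} for the cover $\dY = Y - q^{-1}(x)$ of $\dS$.
Take an element of $\kappa$, with its representative and lift from the lemma.
Filling in $x$ and $q^{-1}(x)$, we obtain a homeomorphism $f$ of $S$ and a lift $\tilde f \co Y \to Y$ that fixes every puncture of $Y$ and every point of $q^{-1}(x)$.
In particular, $f$ fixes $x$ and every puncture of $S$.

(1) The punctured disks $f(D)$ and $D$ surround the same puncture $p$.
So there is an isotopy $f_t$ of $S$, free to move $x$, with $f_0 = f$ and $f_1(D) = D$.
Lift it to an isotopy $\tilde f_t$ with $\tilde f_0 = \tilde f$.
The components of $q^{-1}(D)$ are punctured disks, one for each puncture of $Y$ over $p$.
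The map $\tilde f_1$ permutes these components and, being isotopic to $\tilde f$, fixes every puncture.
It therefore preserves the component $\tilde D$ that contains $y$.

Join $\tilde f_1(y)$ to $y$ by a path in the interior of $\tilde D$.
Continue the isotopy $f_t$ for $1 \leq t \leq 2$ by dragging $f_1(x)$ along the projection of this path, with support in the interior of $D$, and continue the lift as well.
Then $f_2(D) = D$ and $\tilde f_2(y) = y$, so $[f_2]$ lies in $\Gamma_D$.
The loop $b \co t \mapsto f_t(x)$, $0 \leq t \leq 2$, lifts to the loop $t \mapsto \tilde f_t(y)$, and so $b$ lies in $N$.
By \eqref{push},
\[
\rho([f]) = \rho(\tau(b))\,\rho([f_2]) = \rho([f_2]) \in \rho(\Gamma_D).
\]

(2) Let $b$ be any loop at $x$, and let $\tilde b$ be its lift starting at $y$.
Then $\tilde f \circ \tilde b$ is a lift of $f \circ b$ with the same endpoints as $\tilde b$, so $(f_*b)\,b^{-1}$ lies in $N$.
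By \eqref{natural}, $\rho([f])$ commutes with $\rho(\tau(b))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In any finite quotient of $\Gamma$, the image of $\KK$ lies in the image of every congruence subgroup.
Membership in a closed subgroup of $\widehat{\Gamma}$ can be tested in finite quotients, and so can commutation.
Proposition \ref{finite} thus shows that $\KK \subset \overline{\Gamma_D}$ for every cusp disk $D$, and that $\KK$ centralizes $\tau(\pi)$.

Let $\gamma = \partial D$ lie in $\calP$ and let $\kappa$ be a congruence subgroup.
Since $\overline{\kappa}$ is open and meets $\Gamma$ in $\kappa$, we have
\[
\KK \subset \overline{\kappa} \cap \overline{\Gamma_D} = \overline{\kappa \cap \Gamma_D} \subset \overline{\kappa_\gamma}.
\]
Taking $\kappa = \Pure$ gives $\KK \subset \widehat{\Pure}_\gamma$, because $\widehat{\Pure}_\gamma$ is closed and contains $\Pure_\gamma$.

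As $\KK$ lies in $\overline{\Gamma_D}$, it commutes with each half twist $\sigma_D$.
It commutes with the pushes of $x$, and hence with those of every puncture, since any puncture of $\dS$ may play the role of $x$ without changing $\KK$.
By Lemma \ref{generators}, it commutes with every braid.
\end{proof}

\section{Fundamental groups in the limit}\label{Limit}

The fundamental group of $\check{\curv}$ in the sense of Quick \cite{Quick} is
\[
\Pi_1(\check{\curv}) = \varprojlim_{\kappa \in \calK} \widehat{\pi}_1(\curv/\kappa),
\]
see Proposition 7.1 of \cite{BoggiGalois}.
We deduce its vanishing from Theorem \ref{main} as Kent does, except that path lifting replaces the appeal to Armstrong's theorem \cite{Armstrong}.
Two classical facts are needed.
An element of $\Pure$ that preserves a simplex of $\curv$ fixes its vertices, by Corollary 1.8 of \cite{Ivanov}.
By Theorem 3.5 of \cite{Harer}, the curve complex of a surface of genus $g$ with $m \geq 1$ punctures has the homotopy type of a wedge of spheres, of dimension $m-4$ if $g=0$ and $2g-3+m$ otherwise.

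\begin{theorem}[Kent]\label{simplyconnected}
If $S$ has genus $g$ and $n \geq 1$ punctures, with $3g-3+n \geq 2$, then $\Pi_1(\check{\curv}) = 1$.
\end{theorem}

\begin{proof}
Harer's theorem, with $m = n+1$, shows that $\curv$ is simply--connected.
Take a vertex $\gamma$ in $\calP$ as basepoint.
For $\kappa$ in $\calK$, define a homomorphism $\kappa \to \pi_1(\curv/\kappa)$ by sending $\varphi$ to the projection of a path from $\gamma$ to $\varphi\gamma$.
It kills $\kappa_\gamma$, and it is onto because edge loops in $\curv/\kappa$ lift to edge paths in $\curv$.
Its continuous extension
\[
\theta_\kappa \co \overline{\kappa} = \widehat{\kappa} \longrightarrow \widehat{\pi}_1(\curv/\kappa)
\]
is then onto and kills $\overline{\kappa_\gamma}$.
The $\theta_\kappa$ are compatible with inclusions, so by compactness they induce a surjection $\KK = \bigcap_{\calK} \overline{\kappa} \to \Pi_1(\check{\curv})$.
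By Theorem \ref{main}, each $\theta_\kappa$ is trivial on $\KK$.
\end{proof}

\section{Thoughts on the hypotheses and on other routes}\label{Thoughts}

The introduction of \cite{Kent}, in the version cited below, states Theorem \ref{simplyconnected} for $3g-3+n \geq 1$.
The two additional cases, $(g,n) = (0,4)$ and $(1,1)$, must be excluded.
In both, $\curv$ is a graph containing an embedded pentagon.
Free groups are conjugacy separable, so the five vertices lie in distinct orbits of some $\kappa$ in $\calK$.
The pentagon then embeds in the finite graph $\curv/\kappa$, and hence defines a nontrivial element of $\Pi_1(\check{\curv})$.
Theorem \ref{main} needs no restriction on $g$ and $n \geq 1$.

Kent's argument can also be shortened while keeping its profinite inputs.
Suppose that $\chi(S)<0$, and grant that $\widehat{\pi}$ injects into $\widehat{\Gamma}/\KK$.
Then $\KK$ and $\widehat{\pi}$ normalize each other and meet trivially, so they commute.
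Write an element of $\KK$ as $bs$, with $b$ in $\widehat{\pi}$ and $s$ in $\overline{\Gamma_D}$.
Then $b$ commutes with the Dehn twist $T$ about $\partial D$, which is a peripheral element of $\pi$, and the theorem on centralizers of peripheral elements \cite{HerfortRibes,Nakamura} puts $b$ in $\overline{\langle T \rangle} \subset \overline{\Gamma_D}$.
This leaves all of the work in the two quoted theorems.
Lemma \ref{lift} and Proposition \ref{finite} replace both of them and the deduction as well, and they name a congruence subgroup that works for each finite quotient.

Finally, part (1) of Proposition \ref{finite} says that each finite index subgroup $\mathfrak{a}$ of $\Gamma$ admits a congruence subgroup $\kappa$ with $\kappa\gamma \subset \mathfrak{a}\gamma$ for all $\gamma$ in $\calP$.
Klukowski \cite{Klukowski} conjectures such a containment of orbits for every simple loop, as a route to the congruence subgroup property.
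Our argument does not reach a general loop, as it depends on being able to return $f(\gamma)$ to $\gamma$ by moving $x$.

\end{document}
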